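\documentclass[12pt, reqno]{amsart}

\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis K$^\circ$}

\numberwithin{equation}{section}

\def\alp{{\alpha}}
\def\bet{{\beta}}
\def\gam{{\gamma}}
\def\del{{\delta}}
\def\lam{{\lambda}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\,{\rm d}}}
\def\bE{\mathbb E}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\bZ{\mathbb Z}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\fm{\mathfrak m}
\def\fM{\mathfrak M}
\def\fN{\mathfrak N}

\begin{document}
\title{Waring's problem at the square-root barrier}
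\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all but $O(N^\eps)$ admissible integers up to $N$ are sums of $2k$ positive $k^{\mathrm{th}}$ powers, assuming a consequence of the weak Bombieri--Lang conjecture. A proof of that conjecture has recently been announced.
\end{abstract}

\maketitle

\section{Introduction}

How many $k^{\mathrm{th}}$ powers does it take to represent every large integer? The answer is traditionally denoted $G(k)$. Vinogradov's estimate $G(k) \ll k \log k$ stood for ninety years, until Chow and Dietmann \cite{CD} removed the logarithm. Davidson \cite{Dav} then obtained $G(k) < 6.873k$.

Hardy and Littlewood \cite{HL} saw that $2k+1$ summands would suffice, subject to congruence conditions, if sums of $k$ powers had few representations. For this one needs only Hypothesis K$^*$, which is Lemma \ref{counting}(a) below. Davidson and Wooley \cite{DW} have now deduced it from the weak Bombieri--Lang conjecture, along with the following stronger statement. We quote the latter from Huang and Yu \cite[Theorem C]{HY}, where it is recorded for $k \ge 4$.

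\begin{hyp}
For each $\eps > 0$ there is a non-zero $H \in \bQ[X_1, \ldots, X_k]$ such that, uniformly for $P \ge 1$ and $n \in \bZ$, the equation
\[
x_1^k - x_2^k + \cdots + (-1)^{k-1} x_k^k = n
\]
has $O_{k,\eps}(P^\eps)$ solutions in positive integers $x_i \le P$ with $H(\bx) \ne 0$.
\end{hyp}

A proof of the Bombieri--Lang conjecture was announced in \cite{OAI}. Granting this, our theorems are unconditional for $k \ge 4$. We have not checked the arguments of \cite{DW} or \cite{OAI}, so we keep Hypothesis K$^\circ$ as an explicit assumption.

The number $2k+1$ is the classical limit of the circle method, because a Weyl sum of length $P$ typically has size $P^{1/2}$. With $2k$ summands, one may instead try to bound the number of exceptions up to $N$. Given Hypothesis K$^\circ$ and a minor arc bound $P^{1-\sigma}$, the method of \cite{BKW, Woo} leads to $N^{(1-2\sigma)/k + \eps}$. The available values of $\sigma$ tend to zero as $k$ grows. We reach the bound corresponding to $\sigma = 1/2$.

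If $k \ge 4$ is a power of two, then every $k^{\mathrm{th}}$ power is $0$ or $1$ modulo $4k$, and we call $n$ \emph{admissible} if it is congruent to one of $1, \ldots, 2k$ modulo $4k$. For other $k$, every positive integer is admissible.

\begin{thm}
\label{MainThm}
Let $k \ge 3$ and $\eps > 0$, and assume Hypothesis K$^\circ$. Then all but $O_{k,\eps}(N^\eps)$ admissible integers $n \le N$ are sums of $2k$ positive $k^{\mathrm{th}}$ powers.
\end{thm}

This falls short of the bound $G(k) \le 2k$, since our argument cannot detect an isolated exception. The same method shows that sums of $k$ powers are very evenly spread.

\begin{thm}
\label{ShortThm}
Let $k \ge 3$ and $\eps > 0$, and assume Hypothesis K$^\circ$. Then there exists $\del > 0$ such that, for all but $O_{k,\eps}(N^{1-\del})$ integers $n \le N$, the interval $[n - n^\eps, n)$ contains a sum of $k$ positive $k^{\mathrm{th}}$ powers.
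\end{thm}

Here $k$ summands are necessary once $\eps < 1/k$, as only $O(N^{1-1/k})$ integers up to $N$ are sums of fewer.

\subsection*{Methods}

Fix $0 < \tau \le 1/2$. For a large integer $N$, put
\[
P = N^{1/k}, \qquad Q = P^{\tau/(4k)}, \qquad Y = \frac{P}{32Q^2}.
\]
Let $\cP$ and $\cL$ be the sets of primes in $(Q,2Q]$ and $(2Q,4Q]$ respectively. For a finite set $Z \subset \bZ$, define
\[
g(\gam) = \frac1Y \sum_{Y/2 < y \le Y} e(\gam y^k), \qquad
F(\alp) = \bE_{p \in \cP} \bE_{\ell \in \cL} \, g(p^k \ell^k \alp), \qquad
K(\alp) = \bE_{z \in Z} \, e(\alp z).
\]
Following \cite{BKW}, we will take $Z$ to be the set of exceptions. Both theorems rest on the next estimate, in which $Z$ is arbitrary.

\begin{thm}
\label{MeanValue}
Let $k \ge 3$ and $\sigma > 0$, and assume Hypothesis K$^\circ$. Then there exists $\del = \del(k,\tau,\sigma) > 0$ such that, uniformly for $\# Z \ge P^\tau$,
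\[
\int_{|F(\alp)| \le P^{-\sigma}} |F(\alp)|^{2k} |K(\alp)|^2 \d \alp \ll P^{-k-\del}.
\]
\end{thm}

Where $F$ has square-root cancellation, the saving comes from $K$. The difficulty lies with the larger values. Hypothesis K$^*$ allows $|F|$ to exceed $1/W$ on about $W^{2k}$ arcs of length $P^{-k}$. These would contribute as much as the main term, and $K$ might have size $1$ on all of them. We show that this cannot happen.

We begin with the factors and fibres of Chow and Dietmann \cite{CD}: removing a prime $p$ from the variable sends a frequency $\alp$ to $p^k \alp$, and one counts the large values on a fibre of this map. In our setting, a typical fibre contains essentially one. As the bound $W^{2k}$ does not depend on the length of the sum, the images for different primes must then largely coincide.

The new ingredient is a rigidity statement for such a configuration. The two prime factors give commuting families of maps. Walks in one family locate the frequencies to very high precision, without increasing their number. Cycles in the other family then force them to lie near rationals, and there is only room for $W^{k+1}$ of those. This is in the spirit of Furstenberg \cite{Fur} and of Einsiedler and Fish \cite{EF}, though we do not use their results.

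\subsection*{Notation}
Write $e(x) = e^{2\pi i x}$ and $\bT = \bR/\bZ$, and let $\| \cdot \|$ be the distance to the nearest integer. The symbol $\bE$ denotes an average. The letters $p$ and $\ell$, with or without decorations, denote elements of $\cP$ and $\cL$. Implied constants may depend on $k, \tau, \sigma, \eps$.

In \S\S \ref{fibre}--\ref{weighted}, we let $N \to \infty$ along a sequence, and $A \lesssim B$ means that $A \le P^{o(1)} B$ uniformly in all other variables. We say that some data \emph{pin down} an object if they leave $\lesssim 1$ possibilities for it.

\subsection*{AI statement}
This paper was produced by an AI system, and has not been refereed.

\section{Setup}
\label{setup}

From now on, let $k \ge 3$ and assume Hypothesis K$^\circ$. Put $f(\alp) = \sum_{x \le P} e(\alp x^k)$. A positive integer $x \le P$ has $O(1)$ prime factors exceeding $Q$, so
\begin{equation}
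\label{weights}
F(\alp) = \sum_{P/32 < x \le P/4} w_x e(\alp x^k), \qquad 0 \le w_x \ll \frac{(\log P)^2}{P}.
\end{equation}
The hypothesis enters only through the following lemma, which holds for all real $P \ge 1$. Part (a) is due to Davidson and Wooley \cite{DW}.

\begin{lem}
\label{counting}
\leavevmode
\begin{enumerate}[(a)]
\item We have $\int_\bT |f(\alp)|^{2k} \d \alp \ll P^{k+\eps}$.
\item If $\# Z \ge P^\tau$ and $\cD \subseteq ([1,P] \cap \bZ)^2$, then
\[
\sum_{(u,v) \in \cD} \int_\bT |f(\alp)|^{2k-2} |K(\alp)|^2 e(\alp(u^k - v^k)) \d \alp \ll P^{k-2+\eps} (\# \cD + P^{2-\tau}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $t \in \{k-1,k\}$, and write $\Sigma(\bx,\by) = \sum_{i \le t} (x_i^k - y_i^k)$. Call $(\bx,\by)$ \emph{special} if $H$ vanishes whenever its arguments are $k$ different coordinates, taken alternately from $\bx$ and $\by$ and starting with either. By Hypothesis K$^\circ$, each value of $\Sigma$ is attained by $O(P^{2t-k+\eps})$ non-special integer points in $[1,P]^{2t}$.

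The special points form a variety that does not depend on $P$. We claim that each irreducible component is of one of two types.
\begin{enumerate}[(I)]
\item It has dimension at most $k-1$.
\item Its projection to $\bx$ or to $\by$ has dimension at most $k/2-1$.
\end{enumerate}
If not, then both projections have dimension at least $\lfloor k/2 \rfloor$, and one of them, say the first, has dimension at least $\lceil k/2 \rceil$. Consider sets of $k$ coordinates that are algebraically independent on the component. One such set has at least $\lceil k/2 \rceil$ members from $\bx$, and another has at most that many. By the exchange lemma, we can pass between the two by swapping one coordinate at a time, so some such set has exactly $\lceil k/2 \rceil$ members from $\bx$. This contradicts the vanishing of $H$, and proves the claim.

A variety of dimension $d$ has $O(P^d)$ integer points in the box. Taking $t = k$, the integral $I$ in (a) therefore satisfies
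\[
I \ll P^{k+\eps} + P^{k-1} + P^{k/2-1} \int_\bT |f(\alp)|^k \d \alp \ll P^{k+\eps} + P^{k/2-1} I^{1/2},
\]
and (a) follows.

For (b), take $t = k-1$. After multiplication by $(\# Z)^2$, the left side counts solutions to
\[
\Sigma(\bx,\by) + u^k - v^k = z - z'
\]
with $(u,v) \in \cD$ and $z,z' \in Z$. Non-special points contribute $O((\# Z)^2 P^{k-2+\eps} \# \cD)$. By (a) and H\"older's inequality, components of type (II) contribute
\[
\ll (\# Z)^2 P^{k/2-1} \int_\bT |f(\alp)|^{k+1} \d \alp \ll (\# Z)^2 P^{k-1/2+\eps}.
\]
On components of type (I), the divisor bound leaves $O((\# Z)^2 P^{k-1+\eps})$ solutions with $u \ne v$. There are $O(P^k \# Z)$ with $u = v$, since $z$ is determined by the other variables. As $\tau \le 1/2$, these bounds suffice.
\end{proof}

Next, we record that small shifts in the frequency are harmless. For a fixed $C > 0$, write
\[
S(\alp) = \sum_{x \le X} a_x e(\alp x^k), \qquad S^*(\alp) = \sup_{|\eta| \le C X^{-k}} |S(\alp + \eta)|,
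\]
and let $S_j$ be the sum with coefficients $a_x (x/X)^{kj}$. Taylor expansion and H\"older's inequality give
\begin{equation}
\label{star}
S^*(\alp)^t \ll_{C,t} \sum_{j \ge 0} \frac{(2\pi C)^j}{j!} |S_j(\alp)|^t \qquad (t \ge 1).
\end{equation}
Thus, any estimate for an average of $|S|^t$ that uses only upper bounds for the $|a_x|$ also holds for $S^*$.

\begin{lem}
\label{arcs}
Suppose $|a_x| \le A/X$ for all $x$, and partition $\bT$ into arcs of length $\asymp X^{-k}$. Then $O(X^\eps (AW)^{2k})$ of the arcs contain a point at which $|S| \ge 1/W$.
\end{lem}

\begin{proof}
For suitable $C$, we have $S^* \ge 1/W$ throughout such an arc. By orthogonality, Lemma \ref{counting}(a) and \eqref{star}, the integral of $(S^*)^{2k}$ is $O(A^{2k} X^{\eps-k})$.
\end{proof}

Finally, we need a standard pruning device.

\begin{lem}
\label{prune}
Let $\pi_1, \ldots, \pi_r$ be maps on a finite set $\cS$, where $\pi_i$ takes at most $N_i$ values. Then $\cS$ has a subset, of at least half the size, on which every non-empty fibre of $\pi_i$ has at least $\# \cS/(2rN_i)$ elements, for each $i$.
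\end{lem}

\begin{proof}
Delete fibres that are too small, one at a time, until none remain. The deletions for each map remove at most $\# \cS/(2r)$ elements.
\end{proof}

\section{Fibres in the extremal case}
\label{fibre}

Put $\del_i = (YQ^i)^{-k}$, so that $\del_2 \asymp P^{-k}$. For $i = 0,1$, divide $\bT$ into $\lceil 1/\del_i \rceil$ equal arcs, which we call \emph{cells}, and let $[\bet]_i$ be the cell containing $\bet$. In this section, we describe what a counterexample to Theorem \ref{MeanValue} must look like.

\begin{prop}
\label{FibreProp}
Let $W \ge 1$ and $\# Z \ge P^\tau$. Put $M = W^{2k}$ and
\[
\cE = \{ \alp \in \bT: 1/W < |F(\alp)| \le 2/W \},
\]
and suppose that
\begin{equation}
\label{extremal}
\int_\cE |F(\alp)|^{2k} |K(\alp)|^2 \d \alp \gtrsim P^{-k}.
\end{equation}
Then $W^2 \lesssim P^{1-\tau}$. Moreover, there exist a $P^{-k}$-separated set $E \subseteq \cE$ and a set $\cS \subseteq E \times \cP \times \cL$ with the following properties, in which $(\alp,p,\ell)$ ranges over $\cS$.
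\begin{enumerate}[(i)]
\item We have $\# E \lesssim M$ and $\# \cS \gtrsim MQ^2$.
\item The cell $[p^k \ell^k \alp]_0$ takes $\lesssim M$ values.
\item The pair $([p^k \ell^k \alp]_0, p)$ pins down $[\ell^k \alp]_1$, and the pair $([p^k \ell^k \alp]_0, \ell)$ pins down $[p^k \alp]_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu$ be the probability measure on $\cE$ with density proportional to $|K|^2$. By \eqref{extremal}, this density is $\lesssim P^k M^{-1} |K|^2$. Suppose that
\[
\Phi(\alp) = \sum_{(u,v) \in \cD} c_{u,v} e(\alp(u^k - v^k))
\]
is non-negative, where $\cD \subseteq ([1,P] \cap \bZ)^2$ and $|c_{u,v}| \le 1$. By orthogonality, \eqref{weights} and Lemma \ref{counting}(b),
\begin{equation}
\label{test}
\int \Phi \d \mu \lesssim \frac{P^k}{W^2} \int_\bT \Phi |F|^{2k-2} |K|^2 \d \alp \lesssim \frac{\# \cD + P^{2-\tau}}{W^2}.
\end{equation}
Taking $\cD$ to be the diagonal and $\Phi = \lfloor P \rfloor$ yields $W^2 \lesssim P^{1-\tau}$. For the remaining applications of \eqref{test}, note that $P^{2-\tau} \ll Y^2 Q^{-k}$.

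Choose $\alp$ according to $\mu$, and $p, \ell$ uniformly, all independently. Let $\cA$ be the event that $|g(p^k \ell^k \alp)| \ge 1/(2W)$, and let $\rho$ be its probability. We have
\[
\bE |g(p^k \ell^k \alp)| \ge 1/W, \qquad \bE |g(p^k \ell^k \alp)|^2 \lesssim 1/W^2,
\]
by the definition of $\cE$ and by \eqref{test}. Cauchy's inequality now gives $\rho \gtrsim 1$.

Call $\bet \in \bT$ \emph{$\cP$-rich} if
\[
\bE_{p'} |g(p'^k \bet)|^2 \ge \frac{\rho}{16W^2},
\]
and define $\cL$-rich points in the same way. If $\ell^k \alp$ is not $\cP$-rich, then $\cA$ has probability less than $\rho/4$ conditionally on $(\alp,\ell)$. The same applies with the primes interchanged. Hence, with probability at least $\rho/2$,
\begin{equation}
\label{rich}
\cA \text{ holds}, \qquad \ell^k \alp \text{ is $\cP$-rich}, \qquad p^k \alp \text{ is $\cL$-rich}.
\end{equation}

Let $\nu = \nu(\alp,p,\ell)$ count the residues $j$ modulo $p^k$ for which $\ell^k \alp + j/p^k$ is within $\del_1$ of a $\cP$-rich point. We show that $\nu$ is usually small. Fix $p$ and $\ell$, and write
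\[
g(p'^k \bet) = A_{p'}(\bet) + B_{p'}(\bet),
\]
where $B_{p'}$ comprises the terms with $p \mid p'y$. Let a star denote the supremum over shifts of $\bet$ by at most $\del_1$.

The sum $B_{p'}$ has period $p^{-k}$, and has $O(Y/Q)$ terms unless $p' = p$. By \eqref{test} and \eqref{star},
\begin{equation}
\label{Bbound}
\int \bE_{p'} B_{p'}^*(\ell^k \alp)^2 \d \mu \lesssim \frac1{QW^2}.
\end{equation}
We have $A_p = 0$, while for $p' \ne p$,
\[
\sum_{j \bmod p^k} |A_{p'}(\ell^k \alp + j/p^k)|^2 = \frac{p^k}{Y^2} \sum_{\substack{Y/2 < y,y' \le Y, \ p \nmid yy' \\ y^k \equiv y'^k \bmod p^k}} e(\alp (p' \ell)^k (y^k - y'^k)).
\]
As $p^k \le Y$, Hensel's lemma shows that the last sum has $O(Y^2/p^k)$ terms. Another application of \eqref{test} and \eqref{star} gives
\begin{equation}
\label{Abound}
\int \sum_{j \bmod p^k} \bE_{p'} A_{p'}^*(\ell^k \alp + j/p^k)^2 \d \mu \lesssim \frac1{W^2}.
\end{equation}

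Outside an event of probability $\lesssim 1/Q$, the integrand in \eqref{Bbound} is at most $\rho/(64W^2)$. When this is so, each $j$ counted by $\nu$ contributes at least $\rho/(64W^2)$ to the integrand in \eqref{Abound}. By Markov's inequality, there exists $\lam \lesssim 1$ such that $\nu > \lam$ with probability at most $\rho/8$. The same is true of the quantity $\nu'$ obtained by interchanging the roles of $\cP$ and $\cL$.

Call $(\alp,p,\ell)$ \emph{good} if $\alp \in \cE$, \eqref{rich} holds, and $\nu, \nu' \le \lam$. This has probability at least $\rho/4$. As the density of $\mu$ is $\lesssim N/M$,
\[
\int_\bT \# \{ (p,\ell): (\alp,p,\ell) \text{ is good} \} \d \alp \gtrsim \frac{MQ^2}{N}.
\]
Some coset of $N^{-1} \bZ/\bZ$ therefore carries $\gtrsim MQ^2$ good triples. Let $\cS$ be the set of these triples, and let $E$ be the intersection of the coset with $\cE$. Lemma \ref{arcs}, applied to $F$ and to $g$, completes the proof of (i) and (ii).

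Finally, suppose $(\alp,p,\ell)$ and $(\alp',p,\ell')$ lie in $\cS$, and $[p^k \ell^k \alp]_0 = [p^k \ell'^k \alp']_0$. Then the $\cP$-rich point $\ell'^k \alp'$ is within $\del_1$ of $\ell^k \alp + j/p^k$ for some $j$. Given the first triple, this leaves $O(\lam)$ possibilities for $[\ell'^k \alp']_1$. This proves the first half of (iii), and the second follows in the same way.
\end{proof}

\section{Rigidity}
\label{rigidity}

This section does not use Hypothesis K$^\circ$. We start with a version of the shadowing lemma from hyperbolic dynamics.

\begin{lem}
\label{shadow}
Fix $L \ge 1$. Let $m_1, m_1', \ldots, m_L, m_L' \asymp Q^k$ be pairwise coprime positive integers, and put
\[
c_i = m_1 \cdots m_i m'_{i+1} \cdots m'_L \qquad (0 \le i \le L).
\]
\begin{enumerate}[(a)]
\item If $\| m_i \alp_{i-1} - m_i' \alp_i \| \ll \del_1$ for $1 \le i \le L$, then there exists $\theta \in \bT$ such that $\| c_i \theta - \alp_i \| \ll \del_2$ for $0 \le i \le L$.
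\item If $\| c_i \phi \| \ll \del_1$ for $0 \le i \le L$, then $\| \phi \| \ll \del_{L+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), move $\alp_1, \ldots, \alp_L$ in turn by $O(\del_2)$, so that $m_i \alp_{i-1} = m_i' \alp_i$ in $\bT$. We show by induction on $L$, starting from the trivial case $L = 0$, that the equations $c_i \theta = \alp_i$ then have a common solution. Let $\theta'$ be a solution for the chain ending at $\alp_{L-1}$, so that
\[
c_L \theta' = m_L \alp_{L-1} = m_L' \alp_L.
\]
Choose $a,b \in \bZ$ with $a m_L' + b c_L = 1$. Then $\theta = a \theta' + b \alp_L$ satisfies $m_L' \theta = \theta'$ and $c_L \theta = \alp_L$, as required.

For (b), let $\eta_i \ll \del_1$ be a real number congruent to $c_i \phi$. As $m_i c_{i-1} = m_i' c_i$, the number $m_i \eta_{i-1} - m_i' \eta_i$ is an integer. It is $O(\del_0)$, so it vanishes. Thus $\eta_i = c_i \xi$ for all $i$ and some real $\xi \ll \del_{L+1}$. Since $\gcd(c_0, \ldots, c_L) = 1$, we have $\phi = \xi$ in $\bT$.
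\end{proof}

We come now to the central step.

\begin{prop}
\label{RigidProp}
Let $W \ge 1$ with $W^2 \lesssim P^{1-\tau}$, and let $1 \le M \le P^k$. Let $E \subset \bT$ be a $P^{-k}$-separated set on which $|F| \ge 1/W$, and suppose $\cS \subseteq E \times \cP \times \cL$ satisfies (i)--(iii) of Proposition \ref{FibreProp}. Then
\[
M \lesssim W^{k+1}.
\]
\end{prop}

\begin{proof}
Put
\[
J = \lceil 4k^2/\tau \rceil, \qquad L = 6J, \qquad R = Q^{2kJ},
\]
so that $Q^{2J} \ge P^{2k}$ and $\del_{L+1} = \del_1 R^{-3}$.

\medskip
\noindent \emph{Step 1: regularisation.}
By (i)--(iii), each of
\[
(\alp,p), \qquad (\alp,\ell), \qquad ([\ell^k \alp]_1, p), \qquad ([p^k \alp]_1, \ell)
\]
takes $\lesssim MQ$ values on $\cS$. By Lemma \ref{prune}, we may assume that every non-empty fibre of these four maps has $\gtrsim Q$ elements. The following then hold on $\cS$.
\begin{enumerate}[(A)]
\item Given $p$ and $\ell$, either of the cells $[\ell^k \alp]_1$ and $[p^k \alp]_1$ pins down $\alp$.
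\item The pair $([\ell^k \alp]_1, \ell)$ pins down $\alp$.
\item The cell $[p^k \alp]_1$ takes $\lesssim M$ values.
\end{enumerate}
For (A), either cell leaves $O(1)$ possibilities for $[p^k \ell^k \alp]_0$, and so pins down the other cell by (iii). Together they locate $\alp$ to within $O(\del_2)$, by the case $L=1$ of Lemma \ref{shadow}(b). For (B), each candidate for $\alp$ occurs with $\gtrsim Q$ primes $p$, and by (A) each $p$ serves $\lesssim 1$ candidates. For (C), each cell occurs with $\gtrsim Q$ primes $\ell$, and there are $\lesssim MQ$ such pairs.

\medskip
\noindent \emph{Step 2: increasing the precision.}
A \emph{ladder} consists of a prime $p$, points $\alp_0, \ldots, \alp_L \in E$, and distinct primes $\ell_1, \ell_1', \ldots, \ell_L, \ell_L'$ such that
\[
(\alp_{i-1}, p, \ell_i) \in \cS, \qquad (\alp_i, p, \ell_i') \in \cS, \qquad [\ell_i^k \alp_{i-1}]_1 = [\ell_i'^k \alp_i]_1 \qquad (1 \le i \le L).
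\]
There are $\gtrsim MQ$ choices for $(\alp_0,p)$. For each $i$ in turn, there are $\gtrsim Q$ choices for $\ell_i$ and then $\gtrsim Q$ for $(\alp_i, \ell_i')$. By (A), only $\lesssim 1$ of these choices repeat a prime. So there are $\gtrsim MQ^{2L+1}$ ladders, and some sequence $\ell_1, \ell_1', \ldots, \ell_L, \ell_L'$ is shared by $\gtrsim MQ$ of them. We fix this sequence and discard all other ladders.

The \emph{top}, \emph{bottom} and \emph{label} of a ladder are, respectively,
\[
(\alp_0, \ldots, \alp_L), \qquad ([p^k \alp_0]_1, \ldots, [p^k \alp_L]_1), \qquad p.
\]
By (B), the first entry of a top pins down the rest, so there are $\lesssim M$ tops. Next, observe that
\[
p^k \ell_i'^k \alp_i = \ell_i^k (p^k \alp_{i-1}) + O(\del_0).
\]
The cell $[p^k \alp_{i-1}]_1$ therefore leaves $O(1)$ possibilities for $[p^k \ell_i'^k \alp_i]_0$, whatever the value of $p$, and so pins down $[p^k \alp_i]_1$ by (iii). In view of (C), there are $\lesssim M$ bottoms.

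Form the bipartite multigraph in which each ladder is an edge joining its top to its bottom. A top and a label determine at most one edge. A bottom and a label pin down $\alp_0$, by (A), and hence the edge. By Lemma \ref{prune}, we may pass to a subgraph with $\gtrsim MQ$ edges and minimum degree $\gtrsim Q$.

Apply Lemma \ref{shadow}(a) with $m_i = \ell_i^k$ and $m_i' = \ell_i'^k$, to attach a point $\theta \in \bT$ to each top. Suppose that two tops, with points $\theta$ and $\theta'$, are joined to a common bottom by edges labelled $p$ and $p'$. Then $\| c_i (p^k \theta - p'^k \theta') \| \ll \del_1$ for all $i$, so Lemma \ref{shadow}(b) gives
\begin{equation}
\label{edge}
\| p^k \theta - p'^k \theta' \| \ll \del_{L+1}.
\end{equation}

\medskip
\noindent \emph{Step 3: rational approximation.}
Fix a top, with point $\theta$. For fixed $j$, consider walks of length $2j$ from this top whose labels $p_1, p_1', \ldots, p_j, p_j'$ are distinct, and put
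\[
u = p_1 \cdots p_j, \qquad u' = p_1' \cdots p_j'.
\]
There are $\gtrsim Q^{2j}$ such walks, and the ratio $u/u'$ pins down the walk. If it ends at a top with point $\theta'$, then telescoping \eqref{edge} gives
\[
\| u^k \theta - u'^k \theta' \| \ll Q^{kj} \del_{L+2}.
\]

Take $j = J$. As there are $\lesssim P^k$ tops, two of the walks have the same endpoint but different ratios $u/u'$ and $v/v'$. Eliminating $\theta'$ yields
\[
\| ((uv')^k - (u'v)^k) \theta \| \ll R \del_{L+2},
\]
where the multiplier is non-zero and $O(R)$. For every top, we may thus write
\[
\theta = a/q + \xi, \qquad (a,q) = 1, \qquad 1 \le q \ll R, \qquad \xi \ll R \del_{L+2}.
\]
In the situation of \eqref{edge}, we now have
\[
\| p^k a/q - p'^k a'/q' \| \ll R \del_{L+1} = \del_1 R^{-2}.
\]
For large $P$, the left side is less than $1/(qq')$. Consequently,
\begin{equation}
\label{split}
p^k a/q = p'^k a'/q' \ \text{ in } \bT, \qquad \xi' = (p/p')^k \xi + O(\del_{L+2}).
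\end{equation}

Delete each edge whose label divides the denominator $q$ of its top. This removes $O(1)$ edges per top. By Lemma \ref{prune}, we may again assume that there are $\gtrsim MQ$ edges and that the minimum degree is $\gtrsim Q$. The first equation in \eqref{split} now forces $q = q'$. There remain $\gtrsim M$ tops, and so their first entries $\alp_0$ take $\gtrsim M$ values.

\medskip
\noindent \emph{Step 4: averaging over an orbit.}
Fix a remaining top. Write $c_0 a/q = b/r$ in lowest terms, and put
\[
\zeta = c_0 \xi, \qquad T = 1 + P^k |\zeta|.
\]
As $c_0 \asymp Q^{kL}$, we have $r, T \ll R$ and
\begin{equation}
\label{location}
\alp_0 = b/r + \zeta + O(P^{-k}).
\end{equation}

Consider the walks of Step 3 in the remaining graph, with $j = 4kJ$. Then $u, u' \asymp R^2$, and both are coprime to $r$. By \eqref{split}, the final top of such a walk has first entry
\[
b'/r + tP^{-k} + O(P^{-k}), \qquad \text{where} \quad u'^k b' \equiv u^k b \bmod r, \quad t = \lfloor P^k \zeta (u/u')^k \rfloor \ll T.
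\]
Fix a value of $u'$ that occurs with $\gtrsim R^2$ values of $u$. The residue $b'$ confines $u$ to $\lesssim 1$ classes modulo $r$, and $t$ confines $u$ to an interval of length $O(R^2/T)$. Since $rT \ll R^2$, each pair $(b',t)$ arises from $\lesssim R^2/(rT)$ values of $u$. Hence $\gtrsim rT$ pairs arise. As $|F| \ge 1/W$ on $E$, we infer for a suitable constant $C \ge 1$ that
\[
\sum_{b' \bmod r} \ \sum_{|t| \le CT} F^*(b'/r + tP^{-k})^2 \gtrsim \frac{rT}{W^2}.
\]

To bound the left side from above, apply \eqref{star}, insert the weight
\[
\left( \frac{\sin(\pi t/(2CT))}{\pi t/(2CT)} \right)^2,
\]
and extend the sum to all $t \in \bZ$. Orthogonality in $b'$, Poisson summation in $t$, and \eqref{weights} give the bound $\lesssim rT P^{-2} \cN$. Here $\cN$ counts the pairs $x,x' \in (P/32, P/4]$ for which
\[
x^k \equiv x'^k \bmod r, \qquad |x^k - x'^k| \le P^k/T.
\]
Thus $\cN \gtrsim P^2/W^2$.

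\medskip
\noindent \emph{Step 5: counting the orbits.}
Sort these pairs by $h = (x,x')$, and put $r_h = r/(r,h^k)$. The coprime integers $x/h$ and $x'/h$ have congruent $k^{\mathrm{th}}$ powers modulo $r_h$, so both are coprime to $r_h$. Given the first, the second lies in $\lesssim 1$ classes modulo $r_h$, and in an interval of length $O(P/(hT))$. Therefore
\[
\cN \lesssim \sum_{h \le P} \frac Ph \left( 1 + \frac{P}{h r_h T} \right) \lesssim P + \frac{P^2}{T} \sum_{d \mid r} \frac{d}{r h_d^2},
\]
where $h_d$ is the least positive integer with $d \mid h_d^k$. We have used that $(r,h^k) = d$ implies $h_d \mid h$.

The term $P$ is negligible, because $P^2/W^2 \gtrsim P^{1+\tau}$. By the divisor bound, some $d \mid r$ supplies positive integers $h = h_d$ and $s = r/d$ such that
\[
r \mid h^k s, \qquad h^2 s T \le V^2,
\]
where $V \lesssim W$ does not depend on the top. By \eqref{location}, the point $\alp_0$ is within $O(P^{-k} V^2/(h^2 s))$ of a multiple of $1/(h^k s)$. There are $\gtrsim M$ such points, and they are $P^{-k}$-separated. As $k \ge 3$, we conclude that
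\[
M \lesssim \sum_{h^2 s \le V^2} h^k s \cdot \frac{V^2}{h^2 s} \le V^4 \sum_{h \le V} h^{k-4} \lesssim W^{k+1}. \qedhere
\]
\end{proof}

\section{Weighted mean value estimate}
\label{weighted}

We now combine the two propositions.

\begin{proof}[Proof of Theorem \ref{MeanValue}]
If the theorem fails, then along some sequence $N \to \infty$ there are sets $Z$, with $\# Z \ge P^\tau$, for which the integral is $\gtrsim P^{-k}$. The set on which $|F| \le 1/P$ contributes at most $P^{-2k}$. By dyadic decomposition, \eqref{extremal} holds for some $W \ge P^\sigma$.

Proposition \ref{FibreProp} verifies the hypotheses of Proposition \ref{RigidProp} with $M = W^{2k}$. Hence $W^{2k} \lesssim W^{k+1}$, which contradicts $W \ge P^\sigma$.
\end{proof}

In the applications, only one variable needs to be restricted. Since $|K| \le 1$, H\"older's inequality and Lemma \ref{counting}(a) give, for $j \in \{1,2\}$ and measurable $\mathfrak B \subseteq \bT$,
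\begin{equation}
\label{holder}
\int_{\mathfrak B} |FK|^j |f|^{2k-j} \d \alp \ll P^{k-j+\eps} \left( P^k \int_{\mathfrak B} |F|^{2k} |K|^2 \d \alp \right)^{j/(2k)}.
\end{equation}

\section{The circle method}

In both proofs, we take $\tau = \min \{ \eps, 1/2 \}$, with $\eps$ as in the theorem. By dyadic summation, it suffices to treat $n \in (N/2,N]$ for large $N$. Note that
\[
p^k \ell^k \asymp P^{\tau/2}, \qquad Y^k \asymp P^{k-\tau/2}, \qquad Y \gg P^{11/12}.
\]
Weyl's inequality \cite[Lemma 2.4]{Vau} asserts that if $(a,q) = 1$ and $|\gam - a/q| \le q^{-2}$, then
\begin{equation}
\label{weyl}
g(\gam) \ll Y^{o(1)} (q^{-1} + Y^{-1} + qY^{-k})^{2^{1-k}}.
\end{equation}

Put $P_0 = \lfloor P \rfloor/(2k)$. Let $\fM$ be the set of $\alp \in \bT$ such that $\| q \alp \| \le P_0/N$ for some positive integer $q \le P_0$, and let $\fm = \bT \setminus \fM$.

\begin{lem}[Major arcs]
\label{major}
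There exist $c, \kappa > 0$ such that, for $1 \le m \le N$,
\[
\int_\fM f(\alp)^{2k-1} e(-m\alp) \d \alp = c \, \mathfrak S(m) m^{1-1/k} + O(P^{k-1-\kappa}),
\]
where $\mathfrak S(m) \ge 0$. We have $\mathfrak S(m) \gg 1$ if $k$ is not a power of two, or if $m$ is congruent to one of $1, \ldots, 2k-1$ modulo $4k$.
\end{lem}

\begin{proof}
This is the case $s = 2k-1$ of \cite[Theorems 4.3--4.6 and Lemma 2.15]{Vau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $Z$ be the set of admissible $n \in (N/2,N]$ that are not sums of $2k$ positive $k^{\mathrm{th}}$ powers, and suppose that $\# Z \ge P^\tau$. Then
\begin{equation}
\label{zero}
\int_\bT F f^{2k-1} \overline K \d \alp = 0.
\end{equation}
For $n \in Z$, apply Lemma \ref{major} with $m = n - x^k > N/4$, and sum with the weights $w_x$ from \eqref{weights}. As $n$ is admissible, we have $\mathfrak S(n - x^k) \gg 1$ for all even $x$ or for all odd $x$. Each parity has total weight $\gg 1$. Averaging over $n$ gives
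\begin{equation}
\label{lower}
\left| \int_\fM F f^{2k-1} \overline K \d \alp \right| \gg P^{k-1}.
\end{equation}

Now let $\alp \in \fm$ and $\gam = p^k \ell^k \alp$. By Dirichlet's theorem, there are coprime $a$ and $q \le Y^k P^{-1/2}$ with $|q\gam - a| \le P^{1/2} Y^{-k} \ll P^{3/4-k}$. If $q \le P^{1/2}$ then $q p^k \ell^k \ll P^{3/4}$, which would place $\alp$ in $\fM$. So $q > P^{1/2}$, and \eqref{weyl} shows that $|F| \le P^{-\sigma}$ on $\fm$, with $\sigma = 2^{-k-1}$. By Theorem \ref{MeanValue} and \eqref{holder},
\[
\int_\fm |F f^{2k-1} K| \d \alp \ll P^{k-1-\del/(3k)}.
\]
This contradicts \eqref{zero} and \eqref{lower}. Thus $\# Z < P^\tau \le N^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ShortThm}]
Let $Z = \{ 1, \ldots, \lceil P^\tau \rceil \}$ and $\fN = \{ \alp \in \bT: \| \alp \| \le P^{1/4}/N \}$.

If $\| \alp \| \ge P^{-3\tau/4}$, then $K(\alp) \ll P^{-\tau/4}$. For any other $\alp \notin \fN$, the point $\gam = p^k \ell^k \alp$ satisfies $P^{1/4} Y^{-k} \ll \| \gam \| \ll P^{-\tau/4}$. Taking $q = \lfloor 1/\| \gam \| \rfloor$ in \eqref{weyl} gives $|F(\alp)| \le P^{-\sigma}$, with $\sigma = 2^{-k-2} \tau$. We use Lemma \ref{counting}(a) in the first case and Theorem \ref{MeanValue} in the second. By \eqref{holder}, there exists $\del' > 0$ such that
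\begin{equation}
\label{variance}
\int_{\bT \setminus \fN} |F f^{k-1} K|^2 \d \alp \ll P^{k-2-\del'}.
\end{equation}

For $|\xi| \le P^{1/4}$, comparing sums with integrals yields
\begin{align*}
f(\xi/N) &= P \int_0^1 e(\xi t^k) \d t + O(P^{1/4}), \\
g(p^k \ell^k \xi/N) &= \int_{1/2}^1 e(\xi \lam^k t^k) \d t + O(P^{1/4}/Y),
\end{align*}
where $\lam = p \ell Y/P \in (1/16, 1/4]$. These integrals are $O((1+|\xi|)^{-1/k})$ and $O((1+|\xi|)^{-1})$ respectively. If $t_1, \ldots, t_{k-1}$ are independent and uniform in $[0,1]$, then $t_1^k + \cdots + t_{k-1}^k$ has density $c' w^{-1/k}$ at $w \in (0,1)$, for some $c' > 0$. Completing the integral over $\xi$ and applying Fourier inversion, we find for $N/3 < m \le N$ that
\[
P \int_\fN F(\alp) f(\alp)^{k-1} e(-m\alp) \d \alp = c' \, \bE_{p,\ell} \int_{1/2}^1 (m/N - \lam^k t^k)^{-1/k} \d t + o(1).
\]
The main term is at least $c'/2$.

Suppose $n \in (N/2,N]$, and that $[n - n^\eps, n)$ contains no sum of $k$ positive $k^{\mathrm{th}}$ powers. Then $F f^{k-1} K e(-n\alp)$ has integral zero over $\bT$. Averaging the last display over $m \in n - Z$, we deduce that
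\[
\left| \int_{\bT \setminus \fN} F(\alp) f(\alp)^{k-1} K(\alp) e(-n\alp) \d \alp \right| \gg \frac1P.
\]
By Bessel's inequality and \eqref{variance}, there are $O(P^{k-\del'})$ such $n$.
\end{proof}

\end{document}
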